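\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the lower bounds on the blow-up rate\\
of axisymmetric Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be an axisymmetric strong solution of the Navier--Stokes equations in
$\R^3\times(-T_0,0)$, and let $r$ be the distance to the axis. Chen, Strain,
Tsai and Yau showed that $v$ is regular at time zero if
$|v|\le C_*r^{-1+\e}|t|^{-\e/2}$ for some $0\le\e\le1$, however large $C_*$ is.
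We give a short proof that treats all $\e$ together. It uses the maximum
principle and one energy inequality, and needs no De Giorgi--Nash--Moser theory,
blow-up limit or partial regularity.
\end{abstract}

\section{Introduction}

We study a velocity $v$ and a pressure $p$ which solve the Navier--Stokes system
\begin{equation}\tag{N-S}\label{nse}
\pd_t v+(v\cdot\nb)v+\nb p=\Delta v,\qquad \dv v=0
\end{equation}
in $D=\R^3\times(-T_0,0)$. Write $x=(r\cos\theta,r\sin\theta,z)$, and let
$e_r,e_\theta,e_z$ be the associated orthonormal frame. The solution is
\emph{axisymmetric} when its components in this frame are functions of $(r,z,t)$
alone. We split it into a meridional part and a swirl,
\[
v=b+v_\theta e_\theta,\qquad b=v_re_r+v_ze_z,\qquad \dv b=0 .
\]
A \emph{strong solution} with datum $v^0\in H^{1/2}$ is a solution in the
Fujita--Kato class
$C([-T_0,0);H^{1/2})\cap L^2_{\rm loc}([-T_0,0);H^{3/2})$. We prove the main
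theorem of Chen, Strain, Tsai and Yau \cite{CSTY2} in the following form.

\begin{theorem}\label{main}
Let $v$ be an axisymmetric strong solution of \eqref{nse} in $D$ with datum
$v^0\in H^{1/2}$. Assume that, for some $0<C_*<\infty$,
\begin{equation}\label{hyp}
|b(x,t)|\le C_*\max\bigl(r^{-1},|t|^{-1/2}\bigr),\qquad (x,t)\in D .
\end{equation}
Then $v$ continues as a strong solution beyond $t=0$, and
$v\in L^\infty(\R^3\times[\tau,0])$ for every $\tau\in(-T_0,0)$. In particular
this is so if, for some $\e\in[0,1]$,
\begin{equation}\label{hyp-e}
|v(x,t)|\le C_*r^{-1+\e}|t|^{-\e/2},\qquad (x,t)\in D .
\end{equation}
\end{theorem}

Condition \eqref{hyp-e} implies \eqref{hyp} because a weighted geometric mean of
two numbers is at most their maximum. The further hypotheses
$rv^0_\theta\in L^\infty$ and $p\in L^{5/3}(D)$ of \cite{CSTY2} will not be
needed. The conclusion in \cite{CSTY2} is stated on the closed interval
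$[-T_0,0]$, strong solutions being taken there to be bounded up to each time
$t_1<0$ (see the beginning of its appendix). Some such convention is necessary,
since an $H^{1/2}$ datum need not be locally bounded, and it is satisfied
whenever $v^0\in L^\infty$. With it, Theorem \ref{main} gives
$v\in L^\infty(\R^3\times[-T_0,0])$.

We take two classical facts from the local existence theory
\cite{Leray,FK,RRS}. Neither involves the symmetry.
\begin{itemize}
\item[(A)] A strong solution lies in $C^\infty((-T_0,0);H^k)$ for every $k$, and
$\norm{v(t)}_{L^2}$ is nonincreasing.
\item[(B)] If $\norm{v(t)}_{H^1}$ stays bounded as $t\uparrow0$, then $v$
continues as a strong solution beyond $t=0$.
\end{itemize}
We also use that the Dirichlet heat kernel of a smooth bounded connected domain
is continuous and strictly positive in the interior for positive times
\cite{Davies}.

Several proofs of the theorem are known. The original one \cite{CSTY1,CSTY2}
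first trades singularities in $t$ against singularities in $r$. It then proves
H\"older continuity of $\Gamma=rv_\theta$ by the methods of De Giorgi, Moser and
Nash, and ends with a blow-up limit and an $\e$-regularity criterion. Koch,
Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} use blow-up limits and three
Liouville theorems for bounded ancient solutions. Local and more general
results are in \cite{SS,LZ11,Seregin,CTZ}. A more direct route was opened by
Chen, Fang and Zhang \cite{CFZ}, who showed by energy estimates that a H\"older
bound for $\Gamma$ at the axis already implies regularity; see also
\cite{LZ17,Wei}. O\.za\'nski and Palasek \cite{OP} follow this route under a weak
$L^3$ bound, and get the H\"older bound from the Harnack theory of Nazarov and
Ural'tseva \cite{NU}. Q.~S.~Zhang \cite{Zhang} recently followed it under the
condition $v_r\ge-C_*|t|^{-1/2}$, which covers $\e=1$; a variant is in
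\cite{Shahmurov}. He compares $\Gamma$ with the solution of a problem on the half
line, which he estimates by the boundary De Giorgi--Nash--Moser theory. Such a
comparison does not reach $\e=0$. There it leads to the radial Laplacian in
dimension $C_*$, which ignores a boundary condition at the origin once
$C_*\ge2$.

We take the same route, and the main simplification is in the H\"older bound.
We look at a point where $|\Gamma|/W$ is largest, for an explicit weight $W$
comparable to $r^\alpha+r$. Outside a paraboloid $r=\kappa|t|^{1/2}$ the weight is
a strict supersolution, so the point is not there. Inside the paraboloid
$|b|\le C/r$, and we show that $|\Gamma|$ at distance $r_0$ from the axis falls
short of its supremum over a cylinder of radius $2r_0$ by a fixed factor. This
excludes the point when $\alpha$ is small. Since no oscillation estimate up to
the axis is required, positivity has to be propagated only where the drift is
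bounded, and the heat kernel suffices for that.

Section 2 proves the estimate on one scale, and Section 3 deduces the H\"older
bound. Section 4 carries out the energy argument of \cite{CFZ} in full. We
shorten it by including the enstrophy in the energy, which \eqref{hyp} allows,
so that one application of Gronwall's inequality finishes the proof.

\section{Estimate on one scale}

The function $\Gamma=rv_\theta=x_1v_2-x_2v_1$ is smooth in $D$ and vanishes on the
axis. The $\theta$ component of \eqref{nse} says that, for $r>0$,
\begin{equation}\label{Gamma}
\cL\Gamma=0,\qquad \cL=\pd_t+a\cdot\nb-\Delta,\qquad a=b+\frac2r\,e_r .
\end{equation}
In this section we regard \eqref{Gamma} as a linear equation with a given drift
$b$. Let $B_R$ be the ball $\{|x|<R\}$ and let $e_1=(1,0,0)$.

\begin{lemma}\label{scale}
For each $A>0$ there is $\delta\in(0,1)$ with the following property. Let $b$ and
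$\Gamma$ be smooth on $\overline{B}_2\times[-1,0]$, let \eqref{Gamma} hold there
for $r>0$, and assume
\[
\dv b=0,\qquad |b|\le A/r,\qquad |\Gamma|\le1,\qquad \Gamma|_{r=0}=0 .
\]
Then $|\Gamma(e_1,0)|\le1-\delta$.
\end{lemma}

The lemma is a quantitative form of the mechanism behind
\cite[Theorem 5.3]{KNSS}. The use of the boundary term on the axis in Step 1
goes back to \cite{CSTY1}. The square root in Step 2 is the analytic form of a
familiar device, the removal of a bounded drift by Girsanov's formula and the
Cauchy--Schwarz inequality.

\begin{proof}
Put $u=1-\Gamma$. We may replace $\Gamma$ by $\pm\lambda\Gamma$ and let
$\lambda\uparrow1$. It is therefore enough to prove $u(e_1,0)\ge\delta$ when
$0<u\le2$. All constants below depend only on $A$.

\medskip
\noindent{\bf Step 1.} We show that $u$ has some mass away from the axis. Fix
$\varphi\in C_c^\infty(B_1\times(-1,-\frac12))$ with
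$4\pi\iint\varphi|_{r=0}\,dz\,dt=1$. Since $dx=r\,dr\,d\theta\,dz$ and $u=1$ on
the axis,
\[
\int\varphi\,\frac2r\,\pd_ru\,dx
=-4\pi\int\varphi|_{r=0}\,dz-\int u\,\frac2r\,\pd_r\varphi\,dx .
\]
Testing $\cL u=0$ with $\varphi$ and using $\dv b=0$, we obtain
\[
1=-\iint u\,(\pd_t\varphi+a\cdot\nb\varphi+\Delta\varphi)\,dx\,dt
\le C\int_{-1}^{-1/2}\!\!\int_{B_1}\frac ur\,dx\,dt .
\]
Hence there is a time $s\in[-1,-\frac12]$ with
$\int_{B_1}r^{-1}u(x,s)\,dx\ge2c$, where $c=1/C$. As $1/r$ is integrable on
$B_1$, we can choose $\eta\in(0,\frac12)$ so that
$\int_{B_1\cap\{r<2\eta\}}2r^{-1}dx\le c$. Let
$K=\overline B_1\cap\{r\ge2\eta\}$. On $K$ we have $\sqrt u\ge u/2\ge\eta u/r$,
and so
\begin{equation}\label{mass}
\int_K\sqrt{u(x,s)}\,dx\ge c\eta .
\end{equation}

\medskip
\noindent{\bf Step 2.} We carry this mass to the point $e_1\in K$. Fix a smooth
connected domain $G$ with $K\subset G\subset B_2\cap\{r>\eta\}$. In $G$ we have
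$|a|\le\Lambda:=(A+2)/\eta$, and $w=\sqrt u$ satisfies
\[
\pd_tw-\Delta w=\frac{|\nb w|^2}{w}-a\cdot\nb w\ge-\frac{\Lambda^2}{4}\,w .
\]
Thus $e^{\Lambda^2t/4}w$ is a positive supersolution of the heat equation in
$G$. Let $H$ be the Dirichlet heat kernel of $G$, and let $h>0$ be the minimum of
$H(e_1,y,\sigma)$ over $y\in K$ and $\frac12\le\sigma\le1$. The comparison
principle and \eqref{mass} give
\[
\sqrt{u(e_1,0)}\ge e^{\Lambda^2s/4}\int_GH(e_1,y,-s)\,w(y,s)\,dy
\ge e^{-\Lambda^2/4}\,hc\eta .\qedhere
\]
\end{proof}

\section{H\"older bound at the axis}

We return to the solution of Theorem \ref{main}, and fix $\tau\in(-T_0,0)$ for
the rest of the paper. From now on $C$ may depend on $v$ and $\tau$, but not on
$t\in[\tau,0)$. The next lemma is the heart of the proof. Its weight contains a
shift by a multiple of $|t|^{1/2}$ which absorbs the radial inflow; the same
shift appears as a change of variables in \cite{Zhang}.

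\begin{lemma}\label{holder}
There is $\alpha\in(0,1)$, depending only on $C_*$, such that
\[
|\Gamma|\le C(r^\alpha+r)\qquad\text{in }\R^3\times[\tau,0).
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} We choose the weight. Let $\kappa=4C_*+1$, and let $\delta$ be
given by Lemma \ref{scale} for $A=2\kappa C_*$. Take $\alpha\in(0,1)$ with
$(1-\delta)4^\alpha<1$, and put $F(s)=s^\alpha+s$. Since $F(4s)/F(s)\to4^\alpha$
as $s\downarrow0$, we can fix $t_*<0$ so close to $0$ that
\begin{equation}\label{tstar}
(1+\kappa^2)\,t_*>\tau,\qquad
(1-\delta)F(4s)<F(s)\quad\text{for }0<s\le\kappa|t_*|^{1/2}.
\end{equation}
Define
\[
W=F(\rho),\qquad \rho=\max\bigl(r,\;2r-\kappa|t|^{1/2}\bigr).
\]
Then $r\le W\le F(2r)$, and in particular $|\Gamma|/W\le|v_\theta|$.

Let $t_1\in(t_*,0)$, and let $N$ be the supremum of $|\Gamma|/W$ over the slab
$\R^3\times[\tau,t_1]$. We may assume $N>0$. By (A), $v_\theta$ tends to zero
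uniformly on this slab as $r\to0$ and as $|x|\to\infty$. So $N$ is attained at a
point $(x_0,t_0)$ whose distance $r_0$ from the axis is positive. We claim that
$t_0\le t_*$. Granting this,
\[
N\le\sup_{\R^3\times[\tau,t_*]}|v_\theta|<\infty .
\]
This bound is independent of $t_1$, and the lemma follows.

Suppose then that $t_0>t_*$. Since \eqref{Gamma} is linear, we may change the
sign of $\Gamma$ and assume $\Gamma(x_0,t_0)=NW(x_0,t_0)$.

\medskip
\noindent{\bf Step 2.} We exclude the case $r_0>\kappa|t_0|^{1/2}$. In this case
$\rho=2r-\kappa|t|^{1/2}$ near $(x_0,t_0)$, and \eqref{hyp} gives
$|v_r|\le C_*|t|^{-1/2}$ there. As $F'>0$ and $F''<0$,
\[
\cL\rho=\frac{\kappa}{2|t|^{1/2}}+2v_r+\frac2r>0,\qquad
\cL W=F'(\rho)\,\cL\rho-4F''(\rho)>0 .
\]
Hence $f=NW-\Gamma$ satisfies $\cL f>0$ at $(x_0,t_0)$. But $f$ is nonnegative on
the slab and vanishes at this point, and $t_0>\tau$. So $\pd_tf\le0$, $\nb f=0$
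and $\Delta f\ge0$ there, which is a contradiction.

\medskip
\noindent{\bf Step 3.} We exclude the case $r_0\le\kappa|t_0|^{1/2}$. Now
$W(x_0,t_0)=F(r_0)$. After a rotation about the axis and a translation along it,
$x_0=r_0e_1$. The cylinder $\overline B_{2r_0}\times[t_0-r_0^2,t_0]$ lies in the
slab, because $t_0-r_0^2\ge(1+\kappa^2)t_0>\tau$. In this cylinder
$r\le2r_0\le2\kappa|t|^{1/2}$, and therefore
\[
|b|\le\frac{2\kappa C_*}{r}=\frac Ar,\qquad |\Gamma|\le NF(4r_0).
\]
Apply Lemma \ref{scale} to the function $\Gamma(r_0x,t_0+r_0^2t)/(NF(4r_0))$ and
the drift $r_0b(r_0x,t_0+r_0^2t)$. The result is
\[
NF(r_0)=\Gamma(x_0,t_0)\le(1-\delta)NF(4r_0).
\]
Since $r_0\le\kappa|t_*|^{1/2}$, this contradicts \eqref{tstar}.
\end{proof}

\section{Proof of main theorem}

It remains to bound the vorticity $\omega=\curl v$ in $L^2$. As in \cite{CFZ} we
work with
\[
J=\frac{\omega_r}{r},\qquad \Omega=\frac{\omega_\theta}{r},\qquad U=\frac{v_r}{r}.
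\]
In this section $\norm{\cdot}$ is the norm of $L^2(\R^3)$, and unmarked integrals
are over $\R^3$ with respect to $dx$.

\subsection{The equations}

We first check that the quotients are harmless before time zero. For a smooth
axisymmetric field $w$,
\[
r^{-1}\pd_r(rw_r)=\pd_1w_1+\pd_2w_2,\qquad
r^{-1}\pd_r(rw_\theta)=\pd_1w_2-\pd_2w_1 .
\]
So $w_r/r$ and $w_\theta/r$ have the form $\int_0^1g(sx_1,sx_2,z)\,s\,ds$, where
$g$ is the corresponding right side. By Minkowski's inequality this average is a
bounded operator on every $H^k$. Hence, by (A), the functions $J$, $\Omega$, $U$
and $v_\theta/r$ lie in $C^\infty([\tau,0);H^k)$ for all $k$. This justifies the
integrations by parts below.

Put $\tilde\omega=\omega_re_r+\omega_ze_z=\curl(v_\theta e_\theta)$. Since
$\pd_\theta v=v_re_\theta-v_\theta e_r$, the vorticity equation reads
\begin{equation}\label{eq-om}
(\pd_t+v\cdot\nb-\Delta)\,\omega
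=\tilde\omega\cdot\nb v+\Omega\,(v_re_\theta-v_\theta e_r).
\end{equation}
Take its $r$ and $\theta$ components, and the $r$ component of
$\Delta v=-\curl\omega$. Using $\omega_r=-\pd_zv_\theta$,
$\omega_z=\pd_rv_\theta+v_\theta/r$ and
$(\Delta-r^{-2})(rf)=r(\Delta+\frac2r\pd_r)f$, one gets the standard equations
\begin{align}
\Bigl(\pd_t+b\cdot\nb-\Delta-\frac2r\pd_r\Bigr)J&=\tilde\omega\cdot\nb U,
\label{eq-J}\\
\Bigl(\pd_t+b\cdot\nb-\Delta-\frac2r\pd_r\Bigr)\Omega&=-\frac{2v_\theta}{r}\,J,
\label{eq-Om}\\
\Bigl(\Delta+\frac2r\pd_r\Bigr)U&=\pd_z\Omega .\label{eq-U}
\end{align}
The singular term has a favorable sign in each of them, because for
$f=J,\Omega,U$
\begin{equation}\label{sign}
\int f\,\frac2r\,\pd_rf=-2\pi\int_\R f^2|_{r=0}\,dz\le0 .
\end{equation}

\subsection{Two preliminary bounds}

We collect the unknowns, using cartesian components for $\omega$ and $v$, and
introduce a potential:
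\[
\Phi=(J,\Omega,\omega),\qquad \Psi=(\nb U,\nb v),\qquad
V=v_\theta^2+\frac{|v_\theta|}{r}.
\]
The estimates for $U$ in the next lemma are well known; see \cite{HLL,CFZ}.

\begin{lemma}\label{elliptic}
We have $\norm{\Psi}\le\norm{\Phi}$ and $\norm{\nb\Psi}\le\norm{\nb\Phi}$.
\end{lemma}

\begin{proof}
As $\dv v=0$, we have $\norm{\nb v}=\norm{\omega}$ and
$\norm{\nb^2v}=\norm{\nb\omega}$. Multiplying \eqref{eq-U} by $-U$ and using
\eqref{sign} gives $\norm{\nb U}^2\le\int\Omega\,\pd_zU$, so
$\norm{\nb U}\le\norm{\Omega}$. Next, an integration by parts in $z$ shows that
\[
\int\frac2r\,\pd_rU\,\Delta U
=2\,\Bigl\|\frac{\pd_rU}{r}\Bigr\|^2
+2\pi\int_\R\int_0^\infty\pd_r\bigl[(\pd_rU)^2-(\pd_zU)^2\bigr]\,dr\,dz .
\]
This is nonnegative, since $\pd_rU=0$ on the axis. Multiplying \eqref{eq-U} by
$\Delta U$ therefore gives
$\norm{\nb^2U}=\norm{\Delta U}\le\norm{\pd_z\Omega}$.
\end{proof}

Lemma \ref{holder} enters only through the following Hardy inequality, which is
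a form boundedness condition of the kind used in \cite{LZ17}.

\begin{lemma}\label{hardy}
For all $t\in[\tau,0)$ and $f\in H^1(\R^3)$,
\[
\int Vf^2\le\frac13\norm{\nb f}^2+C\norm{f}^2 .
\]
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty(\R^3)$. For any $\sigma>0$, integration
by parts in $r$ gives
\[
\int r^{\alpha-2}f^2=-\frac2\alpha\int r^{\alpha-1}f\,\pd_rf
\le\sigma\norm{\nb f}^2+\int\frac{r^{2\alpha-2}}{\alpha^2\sigma}\,f^2 .
\]
Since $0<\alpha<1$, the last weight is at most $\frac12r^{\alpha-2}+C_\sigma$.
Hence
\[
\int r^{\alpha-2}f^2\le2\sigma\norm{\nb f}^2+2C_\sigma\norm{f}^2 .
\]
Lemma \ref{holder} says that $|v_\theta|\le C(r^{\alpha-1}+1)$, so
$V\le C(r^{\alpha-2}+1)$. Now take $\sigma$ small.
\end{proof}

\subsection{The energy estimate}

Multiply \eqref{eq-om}, \eqref{eq-J} and \eqref{eq-Om} by $\omega$, $J$ and
$\Omega$ respectively, integrate, and add. The transport terms vanish, and by
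\eqref{sign}
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\norm{\Phi}^2+\norm{\nb\Phi}^2\le I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=\int\Bigl(J\,\tilde\omega\cdot\nb U
+\sum_{i=1}^3\omega_i\,\tilde\omega\cdot\nb v_i\Bigr),\\
I_2=-\int\frac{v_\theta}{r}\,(2J\Omega+\omega_r\omega_\theta),\qquad
I_3=\int v_r\,\Omega\,\omega_\theta .
\end{gather*}
Because $\tilde\omega=\curl(v_\theta e_\theta)$, each term of $I_1$ can be
rewritten by the identity
\[
\int f\,\tilde\omega\cdot\nb g=\int v_\theta e_\theta\cdot(\nb f\times\nb g).
\]
Apply Lemma \ref{hardy} to the components of $\Psi$, and then use Lemma
\ref{elliptic}. This gives
\[
I_1\le\int|v_\theta|\,|\nb\Phi|\,|\Psi|
\le\frac12\norm{\nb\Phi}^2+\frac12\int V|\Psi|^2
\le\frac23\norm{\nb\Phi}^2+C\norm{\Phi}^2 .
\]
Lemma \ref{hardy} applied to the components of $\Phi$ gives
\[
I_2\le\int V|\Phi|^2\le\frac13\norm{\nb\Phi}^2+C\norm{\Phi}^2 .
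\]
Finally, by \eqref{hyp} and $\omega_\theta=r\Omega$,
\[
I_3\le C_*\int\bigl(\Omega^2+|t|^{-1/2}|\Omega|\,|\omega_\theta|\bigr)
\le C_*\bigl(1+|t|^{-1/2}\bigr)\norm{\Phi}^2 .
\]
Inserting these three bounds in \eqref{energy}, we arrive at
\[
\frac{d}{dt}\norm{\Phi}^2\le C\bigl(1+|t|^{-1/2}\bigr)\norm{\Phi}^2,
\qquad \tau\le t<0 .
\]
The coefficient is integrable up to $t=0$, and $\norm{\Phi(\tau)}<\infty$. By
Gronwall's inequality, $\norm{\nb v}=\norm{\omega}\le\norm{\Phi}$ is bounded on
$[\tau,0)$. So is $\norm{v}$, by (A). By (B) the solution continues beyond $t=0$,
and (A) for the continued solution gives
$v\in C([\tau,0];H^2)\subset L^\infty(\R^3\times[\tau,0])$. This completes the
proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{CSTY1} C.-C. Chen, R. M. Strain, T.-P. Tsai and H.-T. Yau,
Lower bound on the blow-up rate of the axisymmetric Navier--Stokes equations,
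\emph{Int. Math. Res. Not.} (2008), Art. ID rnn016.

\bibitem{CSTY2} C.-C. Chen, R. M. Strain, T.-P. Tsai and H.-T. Yau,
Lower bounds on the blow-up rate of the axisymmetric Navier--Stokes equations II,
\emph{Comm. Partial Differential Equations} 34 (2009), 203--232; arXiv:0709.4230.

\bibitem{CFZ} H. Chen, D. Fang and T. Zhang,
Regularity of 3D axisymmetric Navier--Stokes equations,
\emph{Discrete Contin. Dyn. Syst.} 37 (2017), 1923--1939.

\bibitem{CTZ} H. Chen, T.-P. Tsai and T. Zhang,
Remarks on local regularity of axisymmetric solutions to the 3D Navier--Stokes
equations, arXiv:2201.01766.

\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory},
Cambridge University Press, 1989.

\bibitem{FK} H. Fujita and T. Kato,
On the Navier--Stokes initial value problem. I,
\emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem{HLL} T. Y. Hou, Z. Lei and C. Li,
Global regularity of the 3D axi-symmetric Navier--Stokes equations with
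anisotropic data, \emph{Comm. Partial Differential Equations} 33 (2008),
1622--1637.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak,
Liouville theorems for the Navier--Stokes equations and applications,
\emph{Acta Math.} 203 (2009), 83--105.

\bibitem{LZ11} Z. Lei and Q. S. Zhang,
A Liouville theorem for the axially-symmetric Navier--Stokes equations,
\emph{J. Funct. Anal.} 261 (2011), 2323--2345.

\bibitem{LZ17} Z. Lei and Q. S. Zhang,
Criticality of the axially symmetric Navier--Stokes equations,
\emph{Pacific J. Math.} 289 (2017), 169--187.

\bibitem{Leray} J. Leray,
Sur le mouvement d'un liquide visqueux emplissant l'espace,
\emph{Acta Math.} 63 (1934), 193--248.

\bibitem{NU} A. I. Nazarov and N. N. Ural'tseva,
The Harnack inequality and related properties for solutions to elliptic and
parabolic equations with divergence-free lower-order coefficients,
arXiv:1011.1888.

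\bibitem{OP} W. S. O\.za\'nski and S. Palasek,
Quantitative control of solutions to the axisymmetric Navier--Stokes equations in
terms of the weak $L^3$ norm, arXiv:2210.10030.

\bibitem{RRS} J. C. Robinson, J. L. Rodrigo and W. Sadowski,
\emph{The Three-Dimensional Navier--Stokes Equations: Classical Theory},
Cambridge University Press, 2016.

\bibitem{Seregin} G. Seregin,
Local regularity of axisymmetric solutions to the Navier--Stokes equations,
arXiv:2006.04140.

\bibitem{SS} G. Seregin and V. \v Sver\'ak,
On Type I singularities of the local axi-symmetric solutions of the
Navier--Stokes equations,
\emph{Comm. Partial Differential Equations} 34 (2009), 171--201.

\bibitem{Shahmurov} R. Shahmurov,
Axisymmetric Navier--Stokes with swirl: regularity and blow-up constraints,
arXiv:2610.24142.

\bibitem{Wei} D. Wei,
Regularity criterion to the axially symmetric Navier--Stokes equations,
\emph{J. Math. Anal. Appl.} 435 (2016), 402--413.

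\bibitem{Zhang} Q. S. Zhang,
On partial type I solutions to the axially symmetric Navier--Stokes equations,
arXiv:2604.07785.

\end{thebibliography}

\end{document}
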